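\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\All}{\mathsf{\Omega}}
\newcommand{\Lc}{\mathsf{L}_\mathrm{c}}
\newcommand{\Ic}{\mathsf{I}_\mathrm{c}}
\newcommand{\D}[1]{\mathsf{D}_{#1}}
\newcommand{\X}[1]{\mathsf{X}_{#1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\vect}[1]{\mathbf{#1}}

\begin{document}

\title[Linearly definable classes of Boolean functions]{A short proof of the classification of linearly definable classes of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

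\begin{abstract}
A class of Boolean functions is definable by linear equations precisely when it is stable under composition, on both sides, with the clone of idempotent linear functions.
Couceiro and Lehtonen determined all such classes through a long analysis of generating sets.
We give a short, self-contained proof of their theorem, based on two polynomial identities.
One of them extracts products of the form $(u_1+v_1) \cdots (u_k+v_k)$ from a function, and the other rebuilds a function from such products.
All classes are treated at once, and no induction on degree or arity is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns classes of Boolean functions that are \emph{$(C_1,C_2)$-stable} in the sense of Couceiro and Foldes~\cite{CF09}: they admit members of a clone $C_1$ as inner functions and members of a clone $C_2$ as outer functions.
The notion covers the minor-closed classes of Pippenger~\cite{Pippenger}, for which both clones consist of projections, and the clonoids of Aichinger and Mayr~\cite{AM}, for which $C_1$ does.

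We are interested in the case where both clones are the clone $\Lc$ of idempotent linear functions.
The stable classes are then those that can be defined by linear equations~\cite{CF04}.
Their number is countably infinite (see Sparks~\cite{Sparks}), and the complete list is the main theorem of Couceiro and Lehtonen \cite[Theorem~6.1]{CL}.\footnote{Statement numbers in \cite{CL} and \cite{Kreinecker} refer to the arXiv versions.}
Descriptions for other target clones have been obtained since then; see, for example, Lehtonen~\cite{LehMaj,LehNU}.

The proof in \cite{CL}, the only one of which we are aware, goes through the list family by family.
Ten propositions determine the generating sets of the classes.
They rely on several inductions on the degree and on a double induction, on degree and arity, for a special sequence of functions $W_k$.
Our goal is to replace this analysis with a single argument.
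We use only the products
\[
P_k = (u_1+v_1) \cdots (u_k+v_k) \qquad \text{and} \qquad t P_k.
\]
A sum of $2^k$ minors of a member of a stable class $K$ shows directly which of these products are differences of members of $K$.
Conversely, the Taylor expansion of a function $g$ at the point $(x_1,\dots,x_1)$ writes $g$ as $g(x_1,\dots,x_1)$ plus a sum of minors of such products.
Comparing the two formulas proves the theorem.

Some ingredients have earlier sources.
Isolating a monomial by repeated differences is a familiar device for classes that allow linear substitutions; see Kaufman and Sudan~\cite{KS}, Kreinecker \cite[Lemma~3.8]{Kreinecker}, and \cite[Lemma~4.6]{CL}.
The arguments in the last two substitute $0$ for a variable, which is not permitted here, so we take differences between two fresh variables.
Products of such differences also occur in the representation theory of finite sets (see Powell~\cite{Powell}).
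The characteristic rank and its description by a degree come from \cite[Section~5]{CL}.
So does, in \cite[Lemma~6.12]{CL}, the idea of detecting the characteristic of a set by identifying the variables outside it, and our expansion refines the decomposition of \cite[Lemma~6.19]{CL}.
None of these results is assumed below.

The remaining sections have the following contents.
\begin{itemize}
\item Section~\ref{sec:prel}: We recall minors, clones, and stability.
\item Section~\ref{sec:Bf}: We introduce the three invariants that describe the classes, and we establish the Taylor expansion.
\item Section~\ref{sec:main}: We state and prove the classification, and we read off the inclusions between the classes and their generating sets.
\item Section~\ref{sec:final}: We comment on the scope of the argument.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

We write $\IN = \{0,1,2,\dots\}$, $\IN_+ = \IN \setminus \{0\}$, and $[n] = \{1,\dots,n\}$.
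The set $\{0,1\}$ is regarded as the two-element field, and $\vect{0}$ and $\vect{1}$ are the constant tuples.

\begin{definition}
A \emph{Boolean function} is a map $f \colon \{0,1\}^n \to \{0,1\}$ with $n \in \IN_+$.
Let $\All$ be the set of all of them, and for a class $K \subseteq \All$ let $K^{(n)}$ be the set of its $n$-ary members.
The \emph{minors} of $f \in \All^{(n)}$ are the $m$-ary functions $f(x_{\sigma(1)},\dots,x_{\sigma(n)})$, where $m \in \IN_+$ and $\sigma \colon [n] \to [m]$ is any map.
\end{definition}

\begin{definition}
For $C, K \subseteq \All$, let $CK$ be the class of all compositions $f(g_1,\dots,g_n)$ with $f \in C^{(n)}$ and $g_1,\dots,g_n \in K^{(m)}$ for some $n, m \in \IN_+$.
A \emph{clone} is a class $C$ that contains the projections and satisfies $CC \subseteq C$.
Given clones $C_1$ and $C_2$, a class $K$ is \emph{$(C_1,C_2)$-stable} if $KC_1 \subseteq K$ and $C_2K \subseteq K$.
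We abbreviate $(C,C)$-stable to \emph{$C$-stable}.
\end{definition}

Only two clones will be needed: the clone $\Ic$ of projections and the clone $\Lc$ of sums of an odd number of variables.
Every odd sum can be built from \emph{triple sums} $f+g+h$.
Hence a class is $(\Ic,\Lc)$-stable exactly when it is closed under minors and under triple sums of functions of equal arity.

\section{Boolean functions}
\label{sec:Bf}

Each $f \in \All^{(n)}$ has a unique representation $f = \sum_{S \in M_f} x_S$, where $M_f$ is a set of subsets of $[n]$ and $x_S := \prod_{s \in S} x_s$.

\begin{definition}
The \emph{degree} $\deg(f)$ is the largest size of a member of $M_f$, with $\deg(0) := -1$.
The \emph{characteristic} of $S \subseteq [n]$ in $f$ is
\[
\ch(S,f) := \card{\{\, T \in M_f \mid S \subsetneq T \,\}} \bmod 2.
\]
The \emph{characteristic rank} $\chi(f)$ is the least $m \in \IN$ such that $\ch(S,f) = 0$ whenever $\card{S} \geq m$.
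For $k \in \IN \cup \{\infty\}$, put
\[
\D{k} := \{\, f \in \All \mid \deg(f) \leq k \,\}, \qquad
\X{k} := \{\, f \in \All \mid \chi(f) \leq k \,\}.
\]
\end{definition}

Thus $\D{0}$ is the class of constant functions and $\D{\infty} = \X{\infty} = \All$.
Moreover, $\D{k} \subseteq \X{k}$, because a set of characteristic $1$ is properly included in a member of $M_f$.

\begin{definition}
The \emph{type} of $f$ is the pair $\tau(f) := (f(\vect{0}), f(\vect{1}))$.
For $A \subseteq \{0,1\}^2$, put $\All_A := \{\, f \in \All \mid \tau(f) \in A \,\}$.
We call $A$ \emph{affine} if it is nonempty and closed under triple sums.
\end{definition}

Three distinct elements of $\{0,1\}^2$ add up to the fourth, so the affine sets are the eleven sets of size $1$, $2$, or $4$.
For $a, b \in \{0,1\}$, the corresponding classes $\All_A$ are denoted as follows.
The singleton $\{(a,b)\}$ gives $\All_{ab}$.
The six two-element sets give $\All_{a*}$, $\All_{*b}$, $\All_{=}$, and $\All_{\neq}$, which are defined by $f(\vect{0}) = a$, $f(\vect{1}) = b$, $f(\vect{0}) = f(\vect{1})$, and $f(\vect{0}) \neq f(\vect{1})$, respectively.
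The whole square gives $\All$.

Our first identity is the Taylor expansion at a point $(t,\dots,t)$ of the diagonal.

\begin{lemma}
\label{lem:Taylor}
For $f \in \All^{(n)}$ and $t, y_1, \dots, y_n \in \{0,1\}$, we have
\begin{equation}
\label{eq:Taylor}
f(y_1+t,\dots,y_n+t) = \sum_{S \in M_f} y_S + \sum_{S \subseteq [n]} \ch(S,f) \, t \, y_S.
\end{equation}
In particular, the function $\delta f(\vect{x}) := f(\vect{x}) + f(\vect{x}+\vect{1})$ satisfies $\chi(f) = \deg(\delta f) + 1$.
\end{lemma}

\begin{proof}
Since $t^2 = t$, we have $\prod_{s \in T} (y_s+t) = y_T + t \sum_{S \subsetneq T} y_S$.
Summing over $T \in M_f$ gives \eqref{eq:Taylor}.
For $t = 1$ it says that $\delta f = \sum_{S} \ch(S,f) \, x_S$, whence the last claim.
\end{proof}

\section{$\Lc$-stable classes}
\label{sec:main}

The theorem to be proved is the following.

\begin{theorem}[{Couceiro, Lehtonen \cite[Theorem~6.1]{CL}}]
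\label{thm:main}
A class of Boolean functions is $\Lc$-stable if and only if it is $(\Ic,\Lc)$-stable, and this holds if and only if it is one of
\begin{align*}
& \All, && \All_{a*}, && \All_{*b}, && \All_{\approx}, && \All_{ab}, \\
& \D{k}, && \D{k} \cap \All_{a*}, && \D{k} \cap \All_{*b}, && \D{k} \cap \All_{\approx}, && \D{k} \cap \All_{ab}, \\
& \X{k}, && \X{k} \cap \All_{a*}, && \X{k} \cap \All_{*b}, && \X{k} \cap \All_{\approx}, && \X{k} \cap \All_{ab}, \\
& \D{i} \cap \X{j}, && \D{i} \cap \X{j} \cap \All_{a*}, && \D{i} \cap \X{j} \cap \All_{*b}, && \D{i} \cap \X{j} \cap \All_{\approx}, && \D{i} \cap \X{j} \cap \All_{ab}, \\
& \D{0}, && \D{0} \cap \All_{a*}, && \emptyset,
\end{align*}
where $a, b \in \{0,1\}$, ${\approx} \in \{{=},{\neq}\}$, and $i, j, k \in \IN_+$ with $i > j$.
\end{theorem}

The first four rows form a single family, namely
\begin{equation}
\label{eq:family}
\D{i} \cap \X{j} \cap \All_A, \qquad 1 \leq j \leq i \leq \infty, \quad \text{$A$ affine.}
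\end{equation}
In order, they are the cases $j = i = \infty$, $j = i < \infty$ (recall that $\D{i} \subseteq \X{i}$), $j < i = \infty$, and $j < i < \infty$.
We first check that the listed classes are stable, and then that the list is complete.

\begin{proposition}
\label{prop:suff}
Every class listed in Theorem~\ref{thm:main} is $\Lc$-stable.
\end{proposition}

\begin{proof}
The empty class is stable, and stability is preserved by intersections.
So it suffices to consider $\D{k}$, $\X{k}$, and $\All_A$ with $A$ affine.
By Lemma~\ref{lem:Taylor}, $\X{k}$ is defined by the condition $\deg(\delta f) < k$.
The maps $\delta$ and $\tau$ are additive, so all these classes are closed under triple sums.

Now let $f \in \All^{(n)}$, and let $\ell = (\ell_1,\dots,\ell_n)$ with $\ell_1,\dots,\ell_n \in \Lc^{(m)}$.
Then $\ell(\vect{0}) = \vect{0}$ and $\ell(\vect{x}+\vect{1}) = \ell(\vect{x}) + \vect{1}$.
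Therefore $\tau(f \circ \ell) = \tau(f)$ and $\delta(f \circ \ell) = (\delta f) \circ \ell$.
A linear substitution does not raise the degree, so each of the classes contains $f \circ \ell$ whenever it contains $f$.
\end{proof}

For the converse, fix a nonempty $(\Ic,\Lc)$-stable class $K$, and consider its class of differences
\[
V := \{\, f+g \mid f, g \in K^{(n)},\ n \in \IN_+ \,\}.
\]
Since $K$ is closed under minors, so is $V$, and $V$ contains the zero function of every arity.
Since $K$ is closed under triple sums, adding a member of $V$ to a member of $K$ of the same arity gives a member of $K$.
Consequently, $V$ is closed under sums.

For $k \in \IN_+$, we regard $P_k := (u_1+v_1) \cdots (u_k+v_k)$ and $tP_k$ as functions of the $2k+1$ variables $u_1, v_1, \dots, u_k, v_k, t$.

\begin{lemma}
\label{lem:extract}
Let $f \in K^{(n)}$ and $k \in \IN_+$.
\begin{enumerate}[label=\upshape{(\roman*)}, leftmargin=*, widest=ii]
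\item\label{it:deg} If $k \leq \deg(f)$, then $P_k \in V$.
\item\label{it:chi} If $k < \chi(f)$, then $tP_k \in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k \geq 2$, replacing $u_k, v_k$ by $u_{k-1}, v_{k-1}$ turns $P_k$ into $P_{k-1}$ and $tP_k$ into $tP_{k-1}$.
As $V$ is closed under minors, we may assume that $k = \deg(f)$ in \ref{it:deg} and that $k = \chi(f)-1$ in \ref{it:chi}.

Let $S = \{s_1,\dots,s_k\}$ be a $k$-element subset of $[n]$.
Form $2^k$ minors of $f$ by substituting either $u_r$ or $v_r$ for $x_{s_r}$, for each $r \in [k]$, and $t$ for all other variables.
Their sum $F_S$ has an even number of summands, so $F_S \in V$.
Consider the contribution of a monomial $x_T$ of $f$ to this sum.
If some $s_r$ is not in $T$, then the choice between $u_r$ and $v_r$ has no effect, and the terms cancel in pairs.
If $T = S$, the contribution is $P_k$, and if $T \supsetneq S$, it is $tP_k$.
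Hence
\begin{equation}
\label{eq:extract}
F_S = c \, P_k + \ch(S,f) \, tP_k,
\end{equation}
where $c = 1$ if $S \in M_f$ and $c = 0$ otherwise.

\ref{it:deg}
Choose $S \in M_f$ of size $k = \deg(f)$.
Then $c = 1$ and $\ch(S,f) = 0$, so $P_k = F_S \in V$.

\ref{it:chi}
Choose $S$ of size $k = \chi(f)-1$ with $\ch(S,f) = 1$.
Then $k < \deg(f)$, so $P_k \in V$ by \ref{it:deg}, and $tP_k = F_S + cP_k \in V$.
\end{proof}

\begin{proposition}
\label{prop:nec}
Let $i \in \IN \cup \{\infty\}$ and $j \in \IN_+ \cup \{\infty\}$ be least such that $K \subseteq \D{i}$ and $K \subseteq \X{j}$, and let $A := \tau(K)$.
Then $A$ is affine and $K = \D{i} \cap \X{j} \cap \All_A$.
\end{proposition}

\begin{proof}
A function $f$ has the same type as its unary minor $f(x_1,\dots,x_1)$.
Thus $A = \tau(K^{(1)})$, and this set is affine because $\tau$ is additive.
Clearly $K \subseteq \D{i} \cap \X{j} \cap \All_A$.

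Conversely, let $g \in \D{i} \cap \X{j} \cap \All_A$ be $n$-ary.
Apply \eqref{eq:Taylor} to $g$ with $t := x_1$ and $y_s := x_s + x_1$ for $s \in [n]$.
The terms with $S = \emptyset$ are those that remain when all $y_s$ are $0$, so they add up to $g(x_1,\dots,x_1)$.
We obtain
\begin{equation}
\label{eq:rebuild}
g = g(x_1,\dots,x_1) + \sum_{\substack{S \neq \emptyset \\ S \in M_g}} y_S + \sum_{\substack{S \neq \emptyset \\ \ch(S,g) = 1}} x_1 y_S.
\end{equation}
Some $f \in K$ has the same type as $g$.
The first term, as an $n$-ary function, is then the minor $f(x_1,\dots,x_1)$ of $f$, and so it belongs to $K$.

In the first sum, $y_S$ is a minor of $P_{\card{S}}$, and $1 \leq \card{S} \leq i$.
By the choice of $i$, some member of $K$ has degree at least $\card{S}$, so $y_S \in V$ by Lemma~\ref{lem:extract}\ref{it:deg}.
In the second sum, $x_1y_S$ is a minor of $tP_{\card{S}}$, and $1 \leq \card{S} < j$.
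By the choice of $j$, some member of $K$ has characteristic rank greater than $\card{S}$, so $x_1y_S \in V$ by Lemma~\ref{lem:extract}\ref{it:chi}.
Thus $g$ is the sum of a member of $K$ and a member of $V$, and hence $g \in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed classes are $\Lc$-stable by Proposition~\ref{prop:suff}, and every $\Lc$-stable class is $(\Ic,\Lc)$-stable because $\Ic \subseteq \Lc$.
It remains to see that a nonempty $(\Ic,\Lc)$-stable class $K$ is on the list.
Write $K = \D{i} \cap \X{j} \cap \All_A$ as in Proposition~\ref{prop:nec}.
If $i \geq 1$, then $j \leq i$ because $\D{i} \subseteq \X{i}$, so $K$ belongs to the family \eqref{eq:family}.
If $i = 0$, then $K$ consists of all constant functions with one or both of the two values, so it is $\D{0} \cap \All_{a*}$ or $\D{0}$.
\end{proof}

The ordering of the classes and their generating sets, both of which are described in \cite[Section~6]{CL}, now follow readily.
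Denote the class \eqref{eq:family} by $K(i,j,A)$.

\begin{corollary}
\label{cor:order}
\leavevmode
\begin{enumerate}[label=\upshape{(\roman*)}, leftmargin=*, widest=ii]
\item\label{it:order}
We have $K(i,j,A) \subseteq K(i',j',A')$ if and only if $i \leq i'$, $j \leq j'$, and $A \subseteq A'$.
The classes listed in Theorem~\ref{thm:main} are pairwise distinct.
\item\label{it:gen}
Suppose that $F \subseteq \All$ contains a nonconstant function.
Then the least $\Lc$-stable class including $F$ is $K(i,j,A)$, where $i = \sup_{f \in F} \deg(f)$, $j = \max\{1, \sup_{f \in F} \chi(f)\}$, and $A$ is the least affine set including $\tau(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{it:order}
The conditions are clearly sufficient.
For necessity, let $e(t)$ be any unary function with type in $A$.
It lies in $K(i,j,A)$, so $A \subseteq A'$.
The functions $P_k$ and $tP_k$ have type $(0,0)$, and $\delta P_k = 0$ and $\delta(tP_k) = P_k$.
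Therefore $K(i,j,A)$ contains $e(t)+P_k$, which has degree $k$, for each integer $k$ with $1 \leq k \leq i$.
It also contains $e(t)+tP_k$, which has characteristic rank $k+1$, for each integer $k$ with $1 \leq k < j$.
This forces $i \leq i'$ and $j \leq j'$.
The four classes in the last row of the list are distinct and, unlike $K(i,j,A)$, contain no nonconstant function.

\ref{it:gen}
The class $K(i,j,A)$ is stable and includes $F$.
By Theorem~\ref{thm:main}, any stable class including $F$ is of the form $K(i',j',A')$, and then $i \leq i'$, $j \leq j'$, and $A \subseteq A'$.
\end{proof}

\section{Final remarks and perspectives}
\label{sec:final}

The proof accounts for the shape of the list.
The expansion \eqref{eq:rebuild} has three parts, and each contributes one parameter: the diagonal term gives the affine set $A$, the products $P_k$ give the bound $i$, and the products $tP_k$ give the bound $j$.
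Formula \eqref{eq:extract} shows that a stable class contains enough differences to vary the three parts separately.

If $\Lc \subseteq C_2$, then every $(C_1,C_2)$-stable class is $(\Ic,\Lc)$-stable and hence appears in Theorem~\ref{thm:main}.
Which of the listed classes are stable for a given pair of clones is worked out in \cite[Section~7]{CL}.
We have not revisited that application of the theorem.

It is natural to ask what the same method gives for functions from $\{0,1\}$ to a field of odd characteristic, with $u_r - v_r$ in place of $u_r + v_r$.
The descent from $P_k$ to $P_{k-1}$ in Lemma~\ref{lem:extract} would have to be reconsidered, since it relies on the identity $(u+v)^2 = u+v$, whose signed analogue fails there.

\end{document}
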